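\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}_{K,\beta}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sign}{\operatorname{sign}}

\title{Low-rank density estimation:\\ A short proof of the adaptive minimax rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the estimation of a bivariate distribution of rank $K$ in total variation. Chhor, Klopp and Tsybakov proved that adaptive polynomial-time estimators attain the minimax rates up to logarithmic factors. These rates are $\sqrt{Kd/n}\wedge1$ for probability matrices with at most $d$ rows and columns, and $(K/n)^{\beta/(2\beta+1)}\wedge n^{-\beta/(2\beta+2)}$ for $\beta$-H\"older densities on an unknown rectangle. We give a short proof of this result, which also removes the logarithmic factors. Our estimator is a truncated SVD, with row and column weights chosen by a convex program. We analyze it by averaging these weights with those given by Grothendieck's factorization of the noise. The only concentration inequality needed is Hoeffding's.
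\end{abstract}

\section{Introduction}

The frequency table of $n$ observations estimates a $d\times d$ probability matrix with $\ell_1$ error of order $d/n^{1/2}$. A histogram estimates a $\beta$-H\"older density on the square with $L_1$ error of order $n^{-\beta/(2\beta+2)}$. Both rates improve when the distribution is a sum of few products,
\begin{equation}\label{eq:model}
f(x,y)=\sum_{k=1}^K u_k(x)v_k(y).
\end{equation}
Chhor, Klopp and Tsybakov \cite{CKT} studied \eqref{eq:model} with factors of arbitrary sign, under the name of \emph{generalized multi-view model}. Their main result is that one-dimensional rates are attainable in polynomial time, up to a factor $\log^{3/2}n$, without knowledge of the rank, the smoothness or the support. Its core is a bound for probability matrices, from which the bound for densities follows by binning.

This paper gives a simpler proof of the result, in both its discrete and its continuous form. The simplification comes from the choice of estimator. We obtain the guarantees of \cite{CKT} for a new procedure, and make no claim about the localized SVD procedure analyzed there.

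\section{Motivation}

A truncated SVD works well when the noise is small in operator norm. For a frequency table, this norm depends on the unknown marginals, and a few rows can dominate it. Existing proofs spend most of their effort on this difficulty. By contrast, the $\ell_\infty\to\ell_1$ norm of the noise is $O(\sqrt{d/n})$ for every distribution, by a union bound. Our aim is an estimator for which this elementary fact is enough.

\section{Summary of contributions and related work}

Vandermeulen and Ledent \cite{VL} obtained one-dimensional rates for multi-view densities with Lipschitz factors, without an efficient algorithm. For probability matrices, Jain and Orlitsky \cite{JO}, improving on \cite{HKKV}, reached accuracy $\varepsilon$ with $O(Kd\varepsilon^{-2}\log^2(K/\varepsilon))$ observations when $K$ is known. They rescale by the empirical marginals and iteratively delete suspicious rows. Their analysis applies the Grothendieck--Pietsch factorization recursively to submatrices. The proof in \cite{CKT} controls the marginals by Poissonization and cuts the matrix into dyadic blocks. On each block, it combines the matrix Bernstein inequality with an oracle inequality for nuclear norm penalization. More recently, Tang et al.\ \cite{TCKTZ} treated tensors by rescaling, heteroskedastic PCA and matrix concentration, under incoherence and signal strength conditions.

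Several of our ingredients are borrowed. The passage from a rescaled SVD to an $\ell_1$ bound, inequality \eqref{eq:cs} below, is taken from \cite{JO}. Bounding noise in the $\ell_\infty\to\ell_1$ norm and then applying Grothendieck's theorem is the method of \cite{GV,LLV}. Tropp \cite{Tropp} computes the Grothendieck weights of a \emph{known} matrix by convex optimization. Sums of logarithms of singular values are a familiar surrogate for the rank \cite{FHB}. Binning over the bounding box of the data, the final normalization, minimum distance selection and the use of Assouad's lemma follow the outline of \cite{CKT}.

What this paper adds is the following.
\begin{itemize}
\item We introduce the criterion \eqref{eq:F} and analyze it by a midpoint comparison (Lemma~\ref{lem:key}). We are not aware of an earlier use of this argument. It replaces the sample splitting, the estimation of marginals, the block decomposition and the matrix concentration in the proof of \cite[Theorems 3 and 4]{CKT}.
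\item The resulting bound has no logarithmic factor, so it remains sharp at full rank. One density estimator therefore covers both regimes of \cite[Theorems 5 and 7]{CKT}. It needs no special case for thin supports and no grid of values of $(K,\beta)$.
\item We include short proofs of the lower bounds, so the minimax rates are determined up to constants.
\end{itemize}
The classical form of Grothendieck's theorem that we use is reproved in Section~\ref{sec:aux}. Our approach has a cost in running time: our bound is $O(d^3)$ singular value decompositions, against $O(\log^2d)$ in \cite{CKT}.

\section{Notation}

We write $[m]=\{1,\dots,m\}$ and $\log_2^+x=\log_2(x\vee1)$. Unless stated otherwise, matrices have size $d_1\times d_2$, and $d=d_1\vee d_2$. The singular values of $A$ are $\sigma_1(A)\ge\sigma_2(A)\ge\cdots$, continued by zeros. Its operator, Frobenius and entrywise $\ell_1$ norms are $\|A\|$, $\|A\|_F$ and $\|A\|_1$, and
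\[
\|A\|_{\infty\to1}=\max\big\{x^\top Ay:\ x\in\{-1,1\}^{d_1},\ y\in\{-1,1\}^{d_2}\big\}.
\]
For functions, $\|\cdot\|_1$ is the $L_1$ norm. For a matrix $g$, or an integrable function $g$ on $[0,1]^2$, set $g_+=g\vee0$ and $g^*=g_+/\|g_+\|_1$. If $g_+=0$, let $g^*$ be uniform. For any probability matrix or density $f$ we have $\|g^*-g_+\|_1=\big|1-\|g_+\|_1\big|\le\|f-g_+\|_1\le\|f-g\|_1$, and hence
\begin{equation}\label{eq:norm}
\|g^*-f\|_1\le 2\|g-f\|_1\wedge2.
\end{equation}

\section{Discrete distributions}

Let $\mathcal T_K$ be the set of probability matrices of rank at most $K$, where $K\ge1$. We observe $n$ independent draws from $P\in\mathcal T_K$. Let $H_{ij}$ be the fraction of draws equal to $(i,j)$.

\subsection{The reweighted SVD estimator}

Let $\W$ be the convex set of pairs $w=(a,b)$ of probability vectors $a\in\R^{d_1}$, $b\in\R^{d_2}$ with all entries at least $1/(2d)$. For $w\in\W$ and a matrix $A$, define the rescaled matrix
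\[
A^w=\big(A_{ij}/\sqrt{a_ib_j}\big)_{i,j},
\]
which has the same rank as $A$. Set
\begin{equation}\label{eq:F}
\tau=18\sqrt{\frac dn},\qquad F(w)=\sum_{k\ge1}\log_2^+\frac{\sigma_k(H^w)}{\tau}.
\end{equation}

\begin{algo}\label{alg:1}
\textbf{Input:} $H$ and $n$.
\begin{enumerate}
\item Find $\widehat w\in\W$ with $F(\widehat w)\le\min_{\W}F+1$.
\item In the SVD of $H^{\widehat w}$, keep the terms whose singular value exceeds $2\tau$. Let $\widehat P$ be the matrix such that $\widehat P^{\widehat w}$ is their sum.
\end{enumerate}
\textbf{Output:} $\widehat P$ and its normalization $\widehat P^*$.
\end{algo}

There is no tuning parameter. The function $F$ is convex, and Step 1 takes polynomial time (Lemma~\ref{lem:comp}).

\subsection{Intuition underlying the reweighted SVD}

By Grothendieck's theorem, some weights $w^\circ$ make the noise $H-P$ small in operator norm. They depend on $P$, so we cannot compute them. However, the midpoint of $\widehat w$ and $w^\circ$ is as good as each of them up to a factor $2$, for every singular value of every matrix. Moving from $\widehat w$ to this midpoint raises each of the first $K$ terms of $F$ by at most $1$, however strong the signal is. It also makes all the other terms vanish. Since $\widehat w$ is nearly optimal, those other terms must have had a small sum. Thus $\widehat P$ has rank $O(K)$.

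\subsection{Results for discrete distributions}

\begin{theorem}[Upper bounds]\label{th:ub}
Let $P\in\mathcal T_K$. For every $t\ge0$,
\begin{equation}\label{eq:ub}
\PP_P\bigg(\|\widehat P-P\|_1>156\sqrt{\frac{(K\vee t)d}{n}}\bigg)\le e^{-(d\vee t)}.
\end{equation}
The same holds for $\widehat P^*$ with $312$ in place of $156$. Moreover, for an absolute constant $C$,
\[
\E_P\|\widehat P^*-P\|_1\le C\Big(\sqrt{Kd/n}\wedge1\Big).
\]
Inequality \eqref{eq:ub} also holds if $P$ is a nonnegative matrix of rank at most $K$ and total mass less than $1$, each draw falling outside the table with the remaining probability.
\end{theorem}

Since $\|\widehat P^*-P\|_1\le2$, the choice $t=\alpha\log N$ gives the guarantee of \cite[Theorem~3]{CKT} for all $\alpha>1$ and $N\ge2$. The bound in expectation is that of \cite[Theorem~4]{CKT} without the factor $\log^{3/2}n$.

\begin{theorem}[Lower bounds]\label{th:lb}
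Let $d\ge2$ and $K\le d_1\wedge d_2$. There is an absolute constant $c>0$ such that every estimator $\widetilde P$ satisfies
\[
\sup_{P\in\mathcal T_K}\PP_P\Big(\|\widetilde P-P\|_1\ge c\big(\sqrt{Kd/n}\wedge1\big)\Big)\ge\frac18.
\]
\end{theorem}

The condition on $K$ only reflects that $\mathcal T_K$ stops growing at $K=d_1\wedge d_2$. By Markov's inequality and Theorem~\ref{th:ub}, the minimax risk on $\mathcal T_K$ has exact order $\sqrt{Kd/n}\wedge1$. This sharpens \cite[Corollary~2]{CKT}.

\section{Continuous distributions}

Fix $L>0$ and let $\beta\in(0,1]$. The class $\G$ consists of the densities $f$ of the form \eqref{eq:model}, with $u_k,v_k\in L_1[0,1]$, whose support is an axis-parallel rectangle $R\subseteq[0,1]^2$ and which satisfy
\[
|f(z)-f(z')|\le L\|z-z'\|_\infty^\beta\qquad\text{for } z,z'\in R.
\]
The rectangle is unknown. We divide the sample into three parts $\mathcal D_1,\mathcal D_2,\mathcal D_3$, each of size $n\ge2$, discarding at most two points. Writing the rates in terms of the total sample size only changes the constants. Set
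\[
\rho=(K/n)^{\beta/(2\beta+1)}\wedge n^{-\beta/(2\beta+2)},\qquad m_*=\rho^{-1/\beta}.
\]
Both $Km_*^{2\beta+1}$ and $m_*^{2\beta+2}$ are at least $n$, and one of them equals $n$. Therefore
\begin{equation}\label{eq:balance}
(K\wedge m_*)\,m_*=n\rho^2,\qquad n^{1/4}\le m_*\le n,\qquad n^{-1/3}\le\rho\le1.
\end{equation}

\begin{algo}\label{alg:2}
\textbf{Input:} $\mathcal D_1$, $\mathcal D_2$ and an integer $m\ge1$.
\begin{enumerate}
\item Let $\widehat R$ be the smallest axis-parallel rectangle containing $\mathcal D_1$. Cut it into an $m\times m$ grid of congruent cells $C_{ij}=A_i\times B_j$.
\item Let $H_{ij}$ be the fraction of $\mathcal D_2$ lying in $C_{ij}$. Compute $\widehat P$ by Algorithm~\ref{alg:1}.
\item Let $\phi$ equal $\widehat P_{ij}/\operatorname{area}(C_{ij})$ on $C_{ij}$, and $0$ outside $\widehat R$.
\end{enumerate}
\textbf{Output:} the density $\widehat f_m=\phi^*$.
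\end{algo}

\begin{theorem}\label{th:dens}
There is a constant $C$ depending only on $L$ such that, for $m=\lceil m_*\rceil$ and all $f\in\G$,
\[
\PP_f\big(\|\widehat f_m-f\|_1>C\rho\big)\le5e^{-n^{1/4}},\qquad \E_f\|\widehat f_m-f\|_1\le C\rho.
\]
\end{theorem}

The failure probability decays faster than any power of $n$, so this gives the guarantees of \cite[Theorem~5]{CKT}. For the lower bound, we also consider the class $\G^\circ$ of \cite{CKT}. Its members have support $[0,1]^2$ and are mixtures of $K$ products of univariate densities, each $\beta$-H\"older with constant $L$ on its own support.

\begin{theorem}\label{th:denslb}
There is a constant $c>0$ depending only on $L$ such that every estimator $\widetilde f$ satisfies
\[
\sup_{f\in\G}\PP_f\big(\|\widetilde f-f\|_1\ge c\rho\big)\ge\frac18.
\]
The same holds with $\G^\circ$ in place of $\G$.
\end{theorem}

In particular, the minimax risk on $\G$ has exact order $\rho$.

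\section{Adaptive density estimation}

Algorithm~\ref{alg:2} involves $K$ and $\beta$ only through the choice of $m$. We select $m$ by the minimum distance method \cite[Chapter~6]{DL}. Let $\mu_n$ be the empirical measure of $\mathcal D_3$, and identify densities with measures. For a finite signed measure $\mu$, put
\[
N(\mu)=\max_{m,m'\in[n]}\Big|\int\sign(\widehat f_m-\widehat f_{m'})\,d\mu\Big|.
\]
Let $\widehat f$ minimize $N(\widehat f_m-\mu_n)$ among $\widehat f_1,\dots,\widehat f_n$. The candidates are constant on the cells of rectangular grids, so $\widehat f$ is computable in polynomial time. It uses no knowledge of $K$, $\beta$, $L$ or $R$.

\begin{theorem}\label{th:adapt}
There is a constant $C$ depending only on $L$ such that, for all $K\ge1$, $\beta\in(0,1]$ and $f\in\G$,
\[
\E_f\|\widehat f-f\|_1\le C\Big\{(K/n)^{\beta/(2\beta+1)}\wedge n^{-\beta/(2\beta+2)}\Big\}.
\]
Moreover, $\PP_f\big(\|\widehat f-f\|_1>C\rho\big)\le7e^{-n^{1/4}}$.
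\end{theorem}

This is the guarantee of \cite[Theorem~7]{CKT} without the factor $\log^{3/2}n$.

\section{Conclusion}

Once the weights are optimized, a bound on the noise in the $\ell_\infty\to\ell_1$ norm suffices for optimal adaptive estimation under a rank constraint. We have not tried to optimize the constants or the running time. It would be useful to know whether a polylogarithmic number of reweighting steps gives the same guarantees.

\section{Proofs}

\subsection{Upper bounds for discrete distributions}

We use two properties of rescaling. First, let $w,w'\in\W$ with $w'\ge w/2$ entrywise. Then $A^{w'}=D_1A^wD_2$, where $D_1,D_2$ are diagonal matrices of norm at most $\sqrt2$. Hence
\begin{equation}\label{eq:mono}
\sigma_k(A^{w'})\le2\sigma_k(A^w)\qquad\text{for all }k.
\end{equation}
Second, since $\sum_{i,j}a_ib_j=1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
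\|A\|_1=\sum_{i,j}\sqrt{a_ib_j}\,|A^w_{ij}|\le\|A^w\|_F\le\sqrt{\rk A}\;\|A^w\|.
\end{equation}
The next lemma is deterministic.

\begin{lemma}\label{lem:key}
Let $\rk P\le K$ and $s=\|H-P\|_{\infty\to1}$. Then
\[
\|\widehat P-P\|_1\le(4\tau+8s)\sqrt{\rk(\widehat P-P)}.
\]
If $8s\le\tau$, then also $\rk\widehat P\le2K$.
\end{lemma}

\begin{proof}
Grothendieck's factorization (Lemma~\ref{lem:groth}) gives $w^\circ\in\W$ with $\|(H-P)^{w^\circ}\|\le4s$. By construction, $\|(\widehat P-H)^{\widehat w}\|\le2\tau$. Let $\bar w=(\widehat w+w^\circ)/2\in\W$. By \eqref{eq:mono},
\[
\|(H-P)^{\bar w}\|\le8s,\qquad\|(\widehat P-H)^{\bar w}\|\le4\tau.
\]
The first claim follows from \eqref{eq:cs} with $w=\bar w$.

Now assume $8s\le\tau$, and write $\ell_k=\log_2^+(\sigma_k(H^{\widehat w})/\tau)$. For $k>K$ we have $\sigma_k(H^{\bar w})\le\|(H-P)^{\bar w}\|\le\tau$, because $\rk P^{\bar w}\le K$. So the $k$th term of $F(\bar w)$ is zero. For $k\le K$, this term is at most $\ell_k+1$ by \eqref{eq:mono}. Thus
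\[
\sum_{k\ge1}\ell_k=F(\widehat w)\le F(\bar w)+1\le\sum_{k\le K}\ell_k+K+1,
\]
that is, $\sum_{k>K}\ell_k\le K+1$. Every singular value kept by the algorithm has $\ell_k>1$. Hence at most $K$ of the kept values have index $k>K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ub}]
Let $u=d\vee t$ and $\tau'=18\sqrt{u/n}\ge\tau$. For fixed sign vectors $x,y$, the quantity $x^\top Hy$ is an average of $n$ independent variables in $[-1,1]$ with mean $x^\top Py$. A draw outside the table contributes $0$. Hoeffding's inequality and a union bound over at most $4^d$ pairs $(x,y)$ give
\[
\PP_P(8s>\tau')\le4^d\exp\big(-n(\tau'/8)^2/2\big)\le4^de^{-5u/2}\le e^{-u}.
\]
Outside this event, Lemma~\ref{lem:key} gives $\|\widehat P-P\|_1\le90\sqrt{ru/n}$, where $r=\rk(\widehat P-P)$. If $t\le d$, then $\tau'=\tau$, so $r\le3K$ and $ru\le3Kd$. If $t>d$, then $ru\le dt$, since $r\le d$ always. As $90\sqrt3<156$, this proves \eqref{eq:ub}.

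The tail bound for $\widehat P^*$ follows from \eqref{eq:norm}. Integrating it gives $\E_P\|\widehat P^*-P\|_1^2\le312^2(K+1)d/n$. Together with $\|\widehat P^*-P\|_1\le2$, this yields the bound in expectation.
\end{proof}

\subsection{Lower bounds for discrete distributions}

\begin{proof}[Proof of Theorem~\ref{th:lb}]
We may assume $d_2=d$. Let $f_0$ be uniform on $[K]\times[2\lfloor d/2\rfloor]$, and split this set into $M=K\lfloor d/2\rfloor\ge Kd/3$ pairs. Let $g_k$ take the values $1/(2M)$ and $-1/(2M)$ on the $k$th pair and vanish elsewhere. Apply Lemma~\ref{lem:assouad} with $\kappa=1$ and $\theta=\frac14(\sqrt{M/n}\wedge1)$. Each $f_\omega$ has $K$ nonzero rows, so it belongs to $\mathcal T_K$.
\end{proof}

\subsection{Upper bounds for continuous distributions}

\begin{proof}[Proof of Theorem~\ref{th:dens}]
Almost surely, $\widehat R$ has positive area and lies in $R$. Let $P_{ij}=\int_{C_{ij}}f$. The cells have sides at most $1/m$, so on each cell $f$ is within $Lm^{-\beta}\le L\rho$ of its mean. Consequently,
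\begin{equation}\label{eq:split}
\|\phi-f\|_1\le\int_{\widehat R^c}f+L\rho+\|\widehat P-P\|_1.
\end{equation}

Fix a half-plane $\{x\le x_0\}$ of $f$-mass $n^{-1/2}$. The mass to the left of $\widehat R$ can exceed $n^{-1/2}$ only if $\mathcal D_1$ misses this half-plane, which has probability at most $e^{-\sqrt n}$. The same holds for the other three sides. So the first term of \eqref{eq:split} is at most $4n^{-1/2}\le4\rho$, except with probability at most $4e^{-\sqrt n}$.

Now condition on $\mathcal D_1$. Since $P_{ij}=\sum_k\big(\int_{A_i}u_k\big)\big(\int_{B_j}v_k\big)$, the matrix $P$ has rank at most $K\wedge m$. Apply \eqref{eq:ub} with $t=0$, and use \eqref{eq:balance} and $m\le2m_*$. Except with probability at most $e^{-m}\le e^{-n^{1/4}}$, we get
\[
\|\widehat P-P\|_1\le156\sqrt{(K\wedge m)m/n}\le312\rho.
\]

By \eqref{eq:norm}, $\|\widehat f_m-f\|_1\le2(316+L)\rho$ with probability at least $1-5e^{-n^{1/4}}$. The bound in expectation follows, since the loss is at most $2$ and $e^{-n^{1/4}}\le Cn^{-1/3}\le C\rho$.
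\end{proof}

\subsection{Lower bounds for continuous distributions}

\begin{proof}[Proof of Theorem~\ref{th:denslb}]
Let $f_0=1$ on $[0,1]^2$, $m=\lceil m_*\rceil$ and $\theta=(L\wedge1)\rho/(8\pi)$. Let $\psi_{k,i}(x)$ equal $\sin(2\pi kx)$ on $[(i-1)/k,i/k]$, and $0$ elsewhere. If $K\ge2$, set $k=(K-1)\wedge m$ and
\[
g_{ij}(x,y)=\psi_{k,i}(x)\,\psi_{m,j}(y),\qquad i\in[k],\ j\in[m].
\]
If $K=1$, set $k=1$ and $g_{1j}(x,y)=\psi_{m,j}(y)$. In both cases $k\ge(K\wedge m)/2$, so \eqref{eq:balance} gives $M=km\ge n\rho^2/2\ge16n\theta^2$. Thus Lemma~\ref{lem:assouad} applies, with $\kappa\ge4/\pi^2$.

It remains to check that $f_\omega=1+\theta h$ belongs to $\G$, where $h=\sum_{i,j}\omega_{ij}g_{ij}$. It is a positive density, and grouping the terms by $i$ writes it as a sum of at most $K$ products. The function $h$ is bounded by $1$ and is $4\pi m$-Lipschitz for $\|\cdot\|_\infty$. With $\delta=\|z-z'\|_\infty$, we obtain
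\[
\theta|h(z)-h(z')|\le4\pi\theta(1\wedge m\delta)\le4\pi\theta(m\delta)^\beta\le8\pi\theta\rho^{-1}\delta^\beta\le L\delta^\beta.
\]

For $\G^\circ$, replace the factors in $x$ by the indicators of $k$ equal intervals $I_i$ partitioning $[0,1]$, as in \cite{CKT}. Lemma~\ref{lem:assouad} applies as before. Now $f_\omega$ is the uniform mixture of the $k$ product densities $k\mathbf 1_{I_i}(x)\big(1+\theta\sum_j\omega_{ij}\psi_{m,j}(y)\big)$. Their factors are H\"older on their supports, by the same estimate.
\end{proof}

\subsection{Upper bound for the adaptive estimator}

\begin{proof}[Proof of Theorem~\ref{th:adapt}]
Let $m=\lceil m_*\rceil\in[n]$. The seminorm $N$ is at most the $L_1$ norm, with equality on differences of candidates. By the choice of $\widehat f$,
\[
\|\widehat f-\widehat f_m\|_1=N(\widehat f-\widehat f_m)\le2N(\widehat f_m-\mu_n)\le2\|\widehat f_m-f\|_1+2N(f-\mu_n).
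\]
Hence $\|\widehat f-f\|_1\le3\|\widehat f_m-f\|_1+2N(f-\mu_n)$. Conditionally on $\mathcal D_1$ and $\mathcal D_2$, the $n^2$ test functions in $N$ are fixed. Hoeffding's inequality and $\log n\le3n^{1/3}$ then give
\[
\PP_f\big(N(f-\mu_n)>4n^{-1/3}\big)\le2n^2e^{-8n^{1/3}}\le2e^{-n^{1/4}}.
\]
Since $n^{-1/3}\le\rho$, Theorem~\ref{th:dens} yields the bound in probability. The bound in expectation follows as in that theorem.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

The first lemma is the classical Grothendieck factorization; see, e.g., \cite[Section~5]{Tropp}. For completeness we recall its standard proof, which combines Krivine's argument \cite{Krivine} with duality.

\begin{lemma}[Grothendieck]\label{lem:groth}
For every matrix $A$ there is $w\in\W$ with $\|A^w\|\le4\|A\|_{\infty\to1}$.
\end{lemma}

\begin{proof}
Put $s=\|A\|_{\infty\to1}$. Define $c$ by $\sinh c=1$, so that $\pi/4<c<1$, and let $\gamma_k^2=c^{2k+1}/(2k+1)!$. Given unit vectors $u_i,v_j$, the vectors
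\[
u_i'=\bigoplus_{k\ge0}\gamma_ku_i^{\otimes(2k+1)},\qquad v_j'=\bigoplus_{k\ge0}(-1)^k\gamma_kv_j^{\otimes(2k+1)}
\]
have unit norm and satisfy $\langle u_i',v_j'\rangle=\sin(c\langle u_i,v_j\rangle)$. For a standard Gaussian vector $\xi$ in their span,
\[
\E\big[\sign\langle\xi,u_i'\rangle\sign\langle\xi,v_j'\rangle\big]=\tfrac2\pi\arcsin\langle u_i',v_j'\rangle=\tfrac{2c}\pi\langle u_i,v_j\rangle.
\]
Thus $\sum A_{ij}\langle u_i,v_j\rangle\le2s$. The left side is affine in each vector, so the bound extends to vectors of norm at most $1$. By homogeneity, arbitrary vectors satisfy
\begin{equation}\label{eq:groth}
\sum_{i,j}A_{ij}\langle u_i,v_j\rangle\le s\Big(\max_i\|u_i\|^2+\max_j\|v_j\|^2\Big).
\end{equation}

For probability vectors $p,q$, consider
\[
\sum_{i,j}A_{ij}\langle u_i,v_j\rangle-s\Big(\sum_ip_i\|u_i\|^2+\sum_jq_j\|v_j\|^2\Big).
\]
This is affine in $(p,q)$ and linear in the Gram matrix of all the vectors. Let the Gram matrix range over the positive semidefinite matrices of trace $1$. For each of them, the minimum over $(p,q)$ is nonpositive by \eqref{eq:groth}. By the minimax theorem, a single pair $(p,q)$ works for all of them. Gram matrices of rank one then give
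\[
x^\top Ay\le s\Big(\sum_ip_ix_i^2+\sum_jq_jy_j^2\Big)\qquad\text{for all }x,y.
\]
Take $a_i=(p_i+1/d_1)/2$ and $b_j=(q_j+1/d_2)/2$. Then $x^\top Ay\le4s$ whenever $\sum a_ix_i^2=\sum b_jy_j^2=1$, which is the claim.
\end{proof}

The next lemma concerns only the running time.

\begin{lemma}[Computing the weights]\label{lem:comp}
The function $F$ is convex on $\W$. Step 1 of Algorithm~\ref{alg:1} can be carried out by $20d^3$ projected subgradient steps, each using one SVD.
\end{lemma}

\begin{proof}
Let $D_a=\operatorname{diag}(a)$ and $D_b=\operatorname{diag}(b)$. For $X\in\R^{d_1\times r}$ and $Y\in\R^{d_2\times r}$ with $X^\top HY$ invertible, set
\[
F_{X,Y}(w)=\log_2\frac{|\det(X^\top HY)|}{\tau^r\sqrt{\det(X^\top D_aX)\det(Y^\top D_bY)}},
\]
with $F_{X,Y}=0$ if $r=0$. This function is convex, because $\log\det$ is concave. It equals $\log_2(|\det(U^\top H^wV)|/\tau^r)$, where $U=D_a^{1/2}X(X^\top D_aX)^{-1/2}$ and the analogous matrix $V$ have orthonormal columns. Since $\sigma_k(U^\top H^wV)\le\sigma_k(H^w)$, we get $F_{X,Y}\le F$. Equality holds at a given $w$ for $X=D_a^{-1/2}U$ and $Y=D_b^{-1/2}V$, where $U,V$ collect the singular vectors of $H^w$ with singular value above $\tau$. So $F$ is a maximum of convex functions.

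Differentiating this last $F_{X,Y}$ gives a subgradient $g(w)$ of $F$. Its entries are $-\|U_i\|^2/(2a_i\log2)$ and $-\|V_j\|^2/(2b_j\log2)$, where $U_i,V_j$ are the rows of $U,V$. Hence $\|g(w)\|^2\le2d(d/\log2)^2\le G:=5d^3$.

Start anywhere in $\W$, and let $w_{t+1}$ be the Euclidean projection of $w_t-g(w_t)/G$ onto $\W$, which is a product of two simplices. For a minimizer $w_{\min}$ of $F$,
\[
\|w_{t+1}-w_{\min}\|^2\le\|w_t-w_{\min}\|^2-\frac{2\big(F(w_t)-F(w_{\min})\big)-1}{G}.
\]
The squared distance starts at no more than $4$. It drops by more than $1/G$ whenever $F(w_t)>F(w_{\min})+1$. So the best of the first $4G$ iterates can serve as $\widehat w$.
\end{proof}

Finally, both lower bounds use the following form of Assouad's lemma.

\begin{lemma}\label{lem:assouad}
Let $f_0$ be a probability density with respect to a $\sigma$-finite measure. Let $g_1,\dots,g_M$ have disjoint supports and satisfy $\int g_k=0$, $|g_k|\le f_0$ and $\|g_k\|_1=\kappa/M$. Let $0<\theta\le1/2$ with $16n\theta^2\le M$, and put $f_\omega=f_0+\theta\sum_k\omega_kg_k$ for $\omega\in\{-1,1\}^M$. Then every estimator $\widetilde f$ based on $n$ observations satisfies
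\[
\max_\omega\PP_{f_\omega}\big(\|\widetilde f-f_\omega\|_1\ge\kappa\theta/8\big)\ge1/8.
\]
\end{lemma}

\begin{proof}
Note that $\kappa\le1$ and $f_\omega\ge f_0/2$. If $\omega,\omega'$ differ only in coordinate $k$, then $\chi^2(f_\omega,f_{\omega'})\le8\theta^2\int g_k^2/f_0\le8\theta^2/M$. The two laws of the sample therefore have Kullback--Leibler divergence at most $1/2$. By Pinsker's inequality, their total variation distance is at most $1/2$. Under the uniform prior on $\omega$, any guess of $\omega_k$ is thus wrong with probability at least $1/4$.

Let $f_{\widehat\omega}$ be a member of the family closest to $\widetilde f$, and let $Z\in[0,1]$ be the fraction of coordinates where $\widehat\omega$ and $\omega$ differ. For some $\omega$ we have $\E_{f_\omega}Z\ge1/4$, and hence $\PP_{f_\omega}(Z\ge1/8)\ge1/8$. To conclude, note that $\|\widetilde f-f_\omega\|_1\ge\frac12\|f_{\widehat\omega}-f_\omega\|_1=\kappa\theta Z$.
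\end{proof}

In Theorem~\ref{th:denslb}, the lemma is applied with $n$ equal to the total number of observations. As noted before \eqref{eq:balance}, counting only a third of them changes $\rho$ by at most an absolute constant factor.

\end{document}
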